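\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Augmented trees and Lipschitz classification]{Simple augmented trees and the Lipschitz classification of self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A80; Secondary 05C05, 20F65}
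\keywords{self-similar set, simple augmented tree, near-isometry, Lipschitz equivalence, weak separation condition}

\begin{abstract}
Luo proved that a simple augmented tree is near-isometric to its underlying tree if its incidence matrix is rearrangeable. We replace this hypothesis by an algebraic condition that is necessary and sufficient, and we answer the two questions that he raised. The method gives a complete Lipschitz invariant for all totally disconnected self-similar sets of finite type, and for a larger class under the weak separation condition. This extends the classification of Xi and Xiong beyond the open set condition. For arbitrary contraction ratios, we determine all dust-like self-similar sets that are Lipschitz equivalent to a given one whose characteristic polynomial is irreducible. The criterion disproves a conjecture of Rao, Ruan and Wang, and we show that it fails without irreducibility.
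\end{abstract}

\maketitle

\section{Introduction}

The attractor $K$ of an iterated function system (IFS) of contractive similitudes is coded by a tree of finite words. Kaimanovich \cite{Ka} added edges to this tree to record which pieces of $K$ are neighbours. Lau and Wang \cite{LW} proved that the resulting augmented tree is always Gromov hyperbolic, with boundary H\"older equivalent to $K$. In \cite{LL,DLL,Luo} this graph was used to construct bi-Lipschitz maps between self-similar sets.

We write $Y\simeq Y'$, and call two metric spaces \emph{Lipschitz equivalent}, if there is a bi-Lipschitz bijection between them. A self-similar set is \emph{dust-like} if its first-level pieces are disjoint. For such sets, necessary conditions for equivalence go back to Cooper and Pignataro \cite{CP} and Falconer and Marsh \cite{FM}. Algebraic criteria are known when the ratios are \emph{commensurable}, that is, rational powers of one number \cite{XX21}, and for special families such as two-branch or coplanar systems \cite{RRW,RZ}; see \cite{Ga} for recent related work. When pieces may touch, the strongest result is that of Xi and Xiong \cite{XX13}. They classified totally disconnected self-similar sets with commensurable ratios and the open set condition (OSC) by an ideal class. Without the OSC, the results we know concern particular families \cite{CJL,JWX}, or need an integer growth rate \cite{XXr} or a rearrangeable matrix \cite{Luo}.

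We use the setting of \cite{Luo}. Let $\{S_i\}_{i=1}^N$ be an IFS on $\R^d$ with ratios $r_i$, whose attractor $K$ is not a point. Put $r=\min r_i$ and $s=\dim_HK$. For a word $x=i_1\cdots i_k$ let $S_x=S_{i_1}\circ\cdots\circ S_{i_k}$, $r_x=r_{i_1}\cdots r_{i_k}$ and $K_x=S_x(K)$. For $0<t<1$ let
\[
\Sigma_t=\{x=i_1\cdots i_k:\ r_x\le t<r_{i_1}\cdots r_{i_{k-1}}\},\qquad \cS_t=\{S_x:\ x\in\Sigma_t\}.
\]
The \emph{augmented tree} $(X,\E)$ has the empty word as root and $\Sigma_{r^n}$ as $n$-th level. The vertical edges $\E_v$ join a word to its prefix in the preceding level. Horizontal edges join words $x\ne y$ of level $n$ with $\dist(K_x,K_y)\le\kappa r^n$, where $\kappa>0$ is fixed. Identifying words of the same level that define the same map gives the \emph{quotient} $(X^\sim,\E)$. Joining each of its vertices only to the lexicographically first parent gives the \emph{reduced tree} $(X^\sim,\E_v^*)$.

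Two horizontal components are equivalent if the subgraphs formed by them and their descendants are isomorphic. The graph is \emph{simple} if there are finitely many classes. The $(i,j)$ entry of its \emph{incidence matrix} then counts the offspring of class $j$ of a component of class $i$. Simple trees are defined in the same way, with vertices in place of components. If $X$ is simple then $X=X^\sim$, because a relation $S_x=S_y$ with $x\neq y$ produces arbitrarily large components. So it is enough to discuss $X^\sim$.

The main theorem of \cite{Luo} says that a simple $X^\sim$ is near-isometric to its reduced tree if the incidence matrix $A$ of $X^\sim$ is \emph{rearrangeable} with respect to the incidence matrix $B$ of the tree. Here a \emph{near-isometry} is a bijection that changes distances by a bounded amount. Luo asked whether primitivity of $A$ and $B$ implies rearrangeability (Q1), and whether the hypothesis can be removed or weakened (Q2). We determine exactly when the conclusion holds.

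A \emph{final class} of a nonnegative matrix is an irreducible diagonal block from which no other index is accessible. For an irreducible matrix $M$ with Perron eigenvalue $\lambda$ and positive right eigenvector $v$, let $G(M)$ be the additive group generated by the numbers $\lambda^{-k}v_j$ with $(M^k)_{1j}>0$. If $M$ is primitive, then $G(M)=\sum_j\Z[\lambda^{-1}]v_j$. For subgroups of $\R$ we write $G\sim G'$ if $G=cG'$ for some $c>0$.

\begin{theorem}\label{th-tree}
Let $(X^\sim,\E)$ be simple, with incidence matrix $A$. Then the final classes of $A$ all have spectral radius $\lambda=r^{-s}$ and proportional groups; denote one of these groups by $G(A)$.

Let $T$ be any infinite simple tree, for instance the reduced tree, with incidence matrix $B$. Form $B^\circ$ by deleting the classes of vertices with finitely many descendants. The following are equivalent:
\begin{itemize}
\item[(i)] there is a near-isometry between $(X^\sim,\E)$ and $T$;
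\item[(ii)] $\partial(X^\sim,\E)\simeq\partial T$;
\item[(iii)] $B^\circ$ has a positive right eigenvector with eigenvalue $\lambda$, and $G(B_0)\sim G(A)$ for every final class $B_0$ of $B^\circ$.
\end{itemize}
\end{theorem}

Condition (iii) can fail for the reduced tree even when $A$ and $B$ are primitive and the IFS is equicontractive on the line (Example \ref{ex-overlap}). Thus Q1 has a negative answer, and (iii) is the optimal weakening asked for in Q2.

Our method does not need finitely many isomorphism classes of components, but only finitely many values of their measures. The IFS satisfies the \emph{weak separation condition} (WSC) if the number of $g\in\cS_t$ for which $g(K)$ meets a ball of radius $t$ is bounded, independently of $t$ and of the ball. Call a non-empty clopen set $U\subset K$ \emph{interior} if for some $\delta>0$
\[
\dist(S_x(U),K\setminus S_x(U))\ge\delta r_x\qquad\text{for all words }x.
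\]
Let $G(K)$ be the additive group generated by the $s$-dimensional Hausdorff measures of the interior sets. The \emph{$t$-components} of a space are the classes of points joined by chains with steps at most $t$. We call $K$ \emph{measure-simple} if, for some interior set $U$ and some $\rho\in(0,1)$, the numbers $\rho^{-ns}\mathcal H^s(R)$ form a finite set, where $n\ge0$ and $R$ is a $\rho^n$-component of $U$.

\begin{theorem}\label{th-sets}
Let $K$ and $K'$ be totally disconnected self-similar sets with the WSC, and let $K$ be measure-simple. Then $K\simeq K'$ if and only if $K'$ is measure-simple, $\dim_HK=\dim_HK'$, the ratios of the two systems together are commensurable, and $G(K)\sim G(K')$.
\end{theorem}

To describe the scope of this theorem, consider the set of overlap maps (compare \cite{BB})
\[
\cN=\{g^{-1}h:\ g,h\in\cS_{r^n}\text{ for some }n,\ \ gS_x=hS_y\text{ for some words }x,y\}.
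\]
It is trivial under the OSC, and finite under the finite type condition \cite{NW}.

\begin{theorem}\label{th-scope}
A totally disconnected self-similar set with the WSC is measure-simple in each of the following cases:
\begin{itemize}
\item[(a)] $(X^\sim,\E)$ is simple;
\item[(b)] the ratios are commensurable and $\cN$ is finite;
\item[(c)] the orthogonal parts of the maps generate a finite group (as is automatic on the line), and the ratios are integer powers of a number $\rho\in(0,1)$ that is transcendental or has no Galois conjugate of modulus one.
\end{itemize}
\end{theorem}

Under the OSC, Theorem \ref{th-sets} is the theorem of Xi and Xiong \cite{XX13}. Overlaps change the picture. With the OSC, all totally disconnected attractors of $N$ maps of ratio $r$ are equivalent \cite{XX13}. Example \ref{ex-overlap} gives two of finite type, with the same $N$, $r$ and dimension, that are not.

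A measure-simple set always has commensurable ratios, so simple augmented trees say nothing about the other case. There we treat dust-like sets $E,E'$ with arbitrary ratios $r_i$ and $r_j'$. Let $\Gamma$ be the multiplicative group generated by all these ratios, and let $\Gamma'$ be generated by the $r'_j$. In the group ring $\Z[\Gamma]$ put
\[
P=\sum_i[r_i],\qquad Q=\sum_j[r_j'].
\]
Elements of $\R[\Gamma]$ are functions of a character $\chi:\Gamma\to\R_{>0}$. A basis of $\Gamma$ identifies them with Laurent polynomials on a positive orthant. Let $H(P)$ be the hypersurface $\{P=1\}$. Let $\cR(P)$ be the semiring of functions on $H(P)$ that are polynomials in the $[r_i]$ with nonnegative integer coefficients. Define $H(Q)$ and $\cR(Q)$ likewise.

\begin{theorem}\label{th-dust}
If $E\simeq E'$, then
\begin{equation}\label{eq-crit}
H(P)=H(Q)\qquad\text{and}\qquad\cR(P)=\cR(Q).
\end{equation}
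If $1-Q$ is irreducible in $\Q[\Gamma']$, then conversely \eqref{eq-crit} implies $E\simeq E'$. Without irreducibility the converse is false.
\end{theorem}

Nothing is assumed about $P$. The polynomial $1-Q$ is irreducible, for example, if some homomorphism $\Gamma'\to\Z$ sends every $r_j'$ to $1$, since it is then linear in one variable with constant term $1$. This covers multiplicatively independent ratios and coplanar ratios, for which \cite{RRW,RZ} need hypotheses on both systems. Example \ref{ex-RRW} uses the theorem to disprove a conjecture in \cite{RRWs}. The first condition in \eqref{eq-crit} is close to the growth invariant of \cite{RZ}, and the second is a functional form of a numerical invariant in \cite{XX13}.

Section 2 introduces simple cells and their invariant. In Section 3 we construct the bi-Lipschitz maps and prove Theorem \ref{th-tree}. Theorems \ref{th-sets} and \ref{th-scope} are proved in Section 4, and Theorem \ref{th-dust} in Section 5. Section 6 records what remains open.

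\section{Simple cells}

We write $\mu=\mathcal H^s$, and $a\asymp b$ if $a/b$ is bounded above and below by positive constants. Clopen sets are understood to be non-empty. A compact metric space $Y$ is \emph{regular} of dimension $s>0$ if, for $0<t\le1$, its balls of radius $t$ have measure $\asymp t^s$ and its $t$-components have diameter $O(t)$. A clopen set $W\subset Y$ is \emph{$\eta$-isolated} if $\dist(W,Y\setminus W)\ge\eta\diam W$. A family of sets is \emph{uniformly isolated} if one $\eta>0$ serves for all of them.

In a regular space the $t$-components have diameter $\asymp t$ and measure $\asymp t^s$, and they are uniformly isolated. Conversely, an $\eta$-isolated set $W$ is a union of boundedly many $t$-components whenever $t<\eta\diam W$ and $t\asymp\diam W$. Given $\rho\in(0,1)$, we call a $\rho^n$-component $R$ an \emph{$n$-block}, and $\rho^{-ns}\mu(R)$ its \emph{weight}.

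\begin{Def}\label{def-cell}
A regular space $Z$ is a \emph{cell} if there is $\eta>0$ such that every ball of radius $t\le1$ contains an $\eta$-isolated similar copy of $Z$ of diameter at least $\eta t$. It is \emph{simple, with base $\rho$}, if its blocks have finitely many weights. For a clopen $W\subset Z$, let $G(W)$ be the group generated by the measures of the clopen subsets of $W$.
\end{Def}

By the preceding remarks, a cell is simple with base $\rho$ if and only if
\begin{itemize}
\item[(S)] for each $\eta$, the measures of the $\eta$-isolated sets lie in finitely many cosets of the multiplicative group $\rho^{s\Z}$.
\end{itemize}
So any number in $(0,1)$ commensurable with a base is a base. If a contracting similarity $h:Z\to Z$ has clopen image, then the sets $h^k(Z)$ are uniformly isolated, and (S) shows that the ratio of $h$ is commensurable with $\rho$.

\begin{Lem}\label{lem-base}
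A simple cell $Z$ has a base $\rho$ with the following property. There are $n_0$ and a finite set $F$ such that, for $n\ge n_0$, every $n$-block has its weight in $F$ and contains an $(n+1)$-block of each weight in $F$. Moreover, for every clopen $W\subset Z$,
\[
G(W)=G(Z)=\bigcup_{n}\rho^{ns}\,\Z F .
\]
\end{Lem}

We call such a base \emph{good}. Positive integer powers of a good base are good.

\begin{proof}
Take as base the ratio $\rho$ of one contracting similarity $h_1:Z\to Z$ with clopen image. The ratios of the similarities $h$ in Definition \ref{def-cell} fall into finitely many classes modulo $\rho^\Z$, each of finite order. Compose each $h$ on the right with a bounded power of a fixed representative of its class, and with a bounded power of $h_1$. This gives $L$ and $\eta'$ such that every ball of radius $\rho^n$ contains an $\eta'$-isolated copy of $Z$ of ratio exactly $\rho^{n+L}$.

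Choose $n_0$ with $\rho^{n_0}<\eta'\diam Z$. For $m\ge n_0$ these similarities map $m$-blocks to $(m+n+L)$-blocks of the same weight. Let $F$ be the set of weights at levels $m\ge n_0$, and let $a\in F$ occur at level $m_a\geq n_0$. An $n$-block contains balls of radius $\rho^{n'}$ for all $n'\ge n$. Hence it contains an $(n+k)$-block of weight $a$ for every $k\ge L+m_a$. Now replace $\rho$ by $\rho^k$ with $k$ large. The formula for $G(W)$ follows, because the groups $\rho^{ns}\Z F$ increase with $n$.
\end{proof}

That bi-Lipschitz maps can be made to preserve measure up to a factor is an idea from \cite{CP,FM}. We obtain it by blowing up, in the spirit of \cite{LM}.

\begin{Lem}\label{lem-linear}
Let $Z,Z'$ be cells, and let $f$ be a bi-Lipschitz map of $Z$ onto a clopen subset of $Z'$. Then there are another such map $g$ and a constant $c>0$ with $\mu(g(W))=c\,\mu(W)$ for all clopen $W\subset Z$.
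\end{Lem}

\begin{proof}
The measure $W\mapsto\mu(f(W))$ has a density $\varphi$ with respect to $\mu$, bounded above and away from zero. Let $z$ be a Lebesgue point of $\varphi$. For small $t$, take a copy $h_t'(Z')\subset f(Z)$ as in Definition \ref{def-cell} in the ball of radius $t$ about $f(z)$. Its preimage contains a ball of radius $\asymp t$, and so a corresponding copy $h_t(Z)$. The maps $g_t=(h'_t)^{-1}fh_t$ are uniformly bi-Lipschitz. Along a sequence $t\to0$ they converge uniformly to a bi-Lipschitz map $g$, and the quotient of the ratios of $h_t$ and $h_t'$ converges to some $\theta>0$.

Fix a clopen $W$. The distance from $g_t(W)$ to its complement in $Z'$ is bounded below, and only finitely many subsets of $Z'$ satisfy a given such bound. Hence $g_t(W)=g(W)$ eventually. The set $h_t(W)$ has measure $\asymp t^s$ and lies within $O(t)$ of $z$, so $\mu(g_t(W))\to\theta^s\varphi(z)\mu(W)$.
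\end{proof}

\begin{Cor}\label{cor-inv}
In the situation of Lemma \ref{lem-linear}, if one of $Z,Z'$ is simple, then so is the other, with the same bases, and $G(Z)\sim G(Z')$.
\end{Cor}

\begin{proof}
The hypothesis is symmetric, since $f(Z)$ contains a clopen copy of $Z'$. The map $g$ takes uniformly isolated families to uniformly isolated families, so (S) passes from $Z'$ to $Z$. Finally $cG(Z)=G(g(Z))=G(Z')$.
\end{proof}

We now find cells in self-similar sets. The maximality argument below is that of Schief \cite{Sc} and Feng and Lau \cite{FL}. For the bound on components compare \cite{XX13} and \cite[Theorem 1.4]{Luo}.

\begin{Lem}\label{lem-K}
Let $K$ be totally disconnected and satisfy the WSC. Then $K$ is regular, it has an interior set, and every interior set is a cell.
\end{Lem}

\begin{proof}
Under the WSC, balls of radius $t$ in $K$ have measure $\asymp t^s$ (\cite{Ze} and \cite[Theorem 2.1]{FHOR}, applied in the affine hull of $K$). Suppose that there are $t_k$-components of diameter $d_k$ with $t_k/d_k\to0$. By the WSC each is covered by boundedly many pieces of ratio $\asymp d_k$. Translate them, rescale them to diameter one, and pass to a Hausdorff limit. We obtain a continuum of diameter one inside a finite union of similar copies of $K$. This is impossible, because a finite union of totally disconnected compact sets is totally disconnected. So $K$ is regular.

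Choose $t_0<1$ and an open ball $O\subset\R^d$ of radius $t_0$ for which the number of maps $g\in\cS_{t_0}$ with $g(K)\cap O\ne\emptyset$ is as large as possible, over all radii and all balls. Let $g_1,\dots,g_m$ be these maps. For any word $x$, the maps $S_xg_j$ are distinct and belong to $\cS_{r_xt_0}$. By maximality,
\begin{equation}\label{eq-max}
\{g\in\cS_{r_xt_0}:\ g(K)\cap S_x(O)\ne\emptyset\}=\{S_xg_1,\dots,S_xg_m\}.
\end{equation}
Hence $K\cap S_x(O)=S_x(K\cap O)$, and every clopen subset of $K$ contained in $O$ is interior. Finally, every ball of radius $t$ in $K$ contains a piece $K_x$ with $r_x\asymp t$. So any interior set $U$ is a cell, the copies being the sets $S_x(U)$.
\end{proof}

Clopen subsets and finite unions of interior sets are interior. So if $K$ is measure-simple, then by Corollary \ref{cor-inv} and Lemma \ref{lem-base} every interior set $U$ is a simple cell, and $G(U)=G(K)$. If $K_x\subset U$, then $S_x$ and $S_{xi}$ map $U$ onto clopen subsets of $U$. Therefore every $r_i$ is commensurable with the base.

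\section{Rearrangement of blocks and proof of Theorem \ref{th-tree}}

We use the following elementary \emph{matching principle}. Let two compact spaces have nested sequences of finite clopen partitions, beginning with the trivial ones and with mesh tending to zero. Suppose that the partitions are matched by bijections that respect inclusion. Suppose also that each matched pair has a scale $t$ such that both sets have diameter at most $Ct$, and in each of them the members of the next partition are at least $t/C$ apart. Then the induced bijection is bi-Lipschitz with constant $C^2$. To see this, consider the last member that contains two given points.

The next lemma takes the place of the rearranging matrix. It is a uniform version of Akin's subset property of good measures \cite{Ak}. We put $\lambda=\rho^{-s}$.

\begin{Lem}\label{lem-cut}
Let $Z$ be a simple cell with a good base $\rho$. Let $z_1,\dots,z_q\in G(Z)$ be positive, with sum $a\in F$. Then there is $L$ such that every $n$-block of weight $a$, $n\ge n_0$, can be partitioned into $q$ unions of $(n+L)$-blocks, of measures $\lambda^{-n}z_1,\dots,\lambda^{-n}z_q$.
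\end{Lem}

\begin{proof}
We first cut off small amounts. For each $b\in F$ choose a block of weight $b$ and level at least $n_0$, and let $M_{bb'}$ count its sub-blocks of weight $b'$ in the next level. Then $M$ is a positive matrix and $Mv=\lambda v$ for the column vector $v=(b)_{b\in F}$. Let $\pi$ be the positive left eigenvector with $\pi v=1$. Any $e\in G(Z)$ equals $\lambda^{-j}xv$ for some $j$ and some integer row vector $x$. Put $x_k=xM^{k-j}$. Then $x_kv=\lambda^ke$, and $\lambda^{-k}x_k\to e\pi$ by the Perron--Frobenius theorem. On the other hand, for $m\geq n_0$ every $m$-block contains at least $\lambda^{k-1}\min F/\max F$ blocks of level $m+k$ of each weight. Choosing sub-blocks in the numbers given by $x_k$, we obtain $\varepsilon>0$ with this property:
\begin{itemize}
\item[($*$)] for each $e\in G(Z)\cap(0,\varepsilon)$ there is $k$ such that every $m$-block, $m\ge n_0$, contains a union of $(m+k)$-blocks of measure $\lambda^{-m}e$.
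\end{itemize}

Suppose that $z_1,\dots,z_{i-1}$ have been cut off, where $i<q$, and that the remainder $W$ is a union of $(n+L)$-blocks. Choose $j'\ge j\ge L$ with
\[
\lambda^{-j}\max F<z_{i+1},\qquad\lambda^{-j'}\max F<\varepsilon\lambda^{-j}.
\]
Set aside one $(n+j)$-block $R\subset W$, so that $\mu(W\setminus R)>\lambda^{-n}z_i$. Collect $(n+j')$-blocks of $W\setminus R$ as long as their total measure stays below $\lambda^{-n}z_i$. The final deficit is $\lambda^{-n-j}e$ with $e\in G(Z)\cap(0,\varepsilon)$. The number $e$ lies in a finite set that does not depend on $n$ or on the original block. So by ($*$) we can make up the deficit inside $R$ at a uniformly bounded depth.
\end{proof}

\begin{Prop}\label{prop-cells}
Let $Z,Z'$ be simple cells of the same dimension, with commensurable bases and $G(Z)\sim G(Z')$. Then $Z\simeq Z'$. Moreover, each $\eta$-isolated subset of $Z$, rescaled to diameter one, is bi-Lipschitz equivalent to $Z$ with a constant that depends only on $Z$ and $\eta$.
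\end{Prop}

\begin{proof}
Take a common good base $\rho$ and a common $n_0$. Multiply the measure on $Z'$ by a constant so that $G(Z)=G(Z')=G$. Let $F,F'$ be the two sets of weights.

\emph{Step 1: sets of equal weight.} The equation $\sum_{a\in F}m_aa=\sum_{b\in F'}m'_bb$ has finitely many minimal nonzero solutions in nonnegative integers, by Dickson's lemma, and every solution is a sum of minimal ones. Let $D$ be at least the number of terms in any minimal solution. Call $(W,W')$ a \emph{balanced pair} of levels $n,n'\ge n_0$ if $W$ is a union of at most $D$ $n$-blocks of $Z$, $W'$ is a union of at most $D$ $n'$-blocks of $Z'$, and the total weights agree.

Let the blocks of such a pair be $R_i$ and $R_j'$, with weights $a_i$ and $b_j$. Divide an interval into consecutive parts of lengths $a_i$, and again into consecutive parts of lengths $b_j$. The lengths $z_{ij}\ge0$ of the intersections lie in $G$, and $\sum_jz_{ij}=a_i$, $\sum_iz_{ij}=b_j$. By Lemma \ref{lem-cut} there are partitions $R_i=\bigcup_jW_{ij}$ and $R'_j=\bigcup_iW'_{ij}$ into unions of blocks of levels $n+L$ and $n'+L$, such that $W_{ij}$ and $W'_{ij}$ both have total weight $\lambda^Lz_{ij}$. Only finitely many lists $(a_i),(b_j)$ occur, so one $L\geq1$ serves for all balanced pairs. Now split each non-empty $(W_{ij},W'_{ij})$ according to minimal solutions.

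We have partitioned $(W,W')$ into balanced pairs of levels $n+L,n'+L$, with the same $D$. Each member of a new pair lies in a single block of level $n$ or $n'$. Iterate, and apply the matching principle. It follows that if $\diam W\le D\rho^n$ and $\diam W'\le D\rho^{n'}$, then $\rho^{-n}W$ and $\rho^{-n'}W'$ are bi-Lipschitz equivalent, with a constant that depends only on $D$ and the two cells.

\emph{Step 2: every clopen subset $V$ of a cell $Z$ is equivalent to $Z$.} This is a familiar shift argument (compare \cite{CP}). Let $Y=Z\setminus V\neq\emptyset$, and take a similarity $h$ of ratio $\theta<1$ with clopen image $h(Z)\subset V$. The sets $h^k(Y)$, $k\ge0$, are disjoint. Define $\psi=h$ on their union and $\psi=\mathrm{id}$ elsewhere. Then $\psi:Z\to V$ is a bijection. Both $\psi$ and $\psi^{-1}$ move points of $h^k(Y)$ by $O(\theta^k)$, and the distance from $h^k(Y)$ to its complement is at least a constant times $\theta^k$. Hence $\psi$ is bi-Lipschitz.

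\emph{Step 3.} By Lemma \ref{lem-cut}, $Z$ has a clopen subset of the same measure as a small block of $Z'$. Steps 1 and 2 now give $Z\simeq Z'$. For the last assertion apply Step 1 with $Z'=Z$. All $\eta$-isolated sets have the form considered there, with $D=D(\eta)$, and they have finitely many total weights. Compare each of them with a fixed representative of its total weight, and apply Step 2 to the representatives.
\end{proof}

The copies of a cell need not cover $K$, and the measures of the remaining blocks need not lie in $G(K)$. The next proposition shows that this does not matter. It adapts the ``dense island'' idea of \cite{XX13}.

\begin{Prop}\label{prop-islands}
Let $Y$ be regular, and let $Z_1\simeq\cdots\simeq Z_m$ be simple cells of the same dimension as $Y$. Suppose that for some $\eta>0$ every ball of radius $t\le1$ in $Y$ contains an $\eta$-isolated similar copy of some $Z_i$ of diameter at least $\eta t$. Then $Y\simeq Z_1$.
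\end{Prop}

\begin{proof}
Write $Z=Z_1$, and fix a base $\rho$. Call a block of $Y$ \emph{inner} if it lies in a clopen similar copy of some $Z_i$, and \emph{outer} otherwise. By Proposition \ref{prop-cells}, inner $n$-blocks are uniformly bi-Lipschitz equivalent to $\rho^nZ$. There is $L_0$ such that every $n$-block contains an inner $(n+L_0)$-block. Sub-blocks of inner blocks are inner. So the outer $(n+kL_0)$-blocks take up a proportion at most $(1-c)^k$ of the measure of any $n$-block, where $c>0$.

From now on treat $Y$ and $Z$ themselves as the blocks of level $0$, with $Y$ outer. We can fix $L$ so that every $n$-block of $Y$ contains an inner $(n+L)$-block, and has fewer outer $(n+L)$-blocks than any $n$-block of $Z$ has $(n+L)$-blocks. Put $\sigma(Y)=Z$. If $\sigma(R)$ is defined for an outer block $R$ of level $n\in L\N$, assign to the outer $(n+L)$-blocks $R_j\subset R$ distinct $(n+L)$-blocks $\sigma(R_j)\subset\sigma(R)$.

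Both remainders $R\setminus\bigcup R_j$ and $\sigma(R)\setminus\bigcup\sigma(R_j)$ are non-empty, and both are uniformly equivalent to $\rho^nZ$. For the second this is Proposition \ref{prop-cells}. The first consists of boundedly many inner blocks at mutual distances $\asymp\rho^n$, and $Z$ can be split into equally many clopen sets, each equivalent to $Z$.

Map each remainder to its partner by such a map. Send the intersection of an infinite nested sequence of outer blocks to the intersection of their images under $\sigma$. This defines a bijection $Y\to Z$. Given two points, let $R$ be the last outer block of a level $n\in L\N$ that contains both. Either both lie in the remainder of $R$, or their distance and the distance of their images are both $\asymp\rho^n$. So the bijection is bi-Lipschitz.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th-tree}.}
We give the boundary of a tree the metric $r^{|\xi\wedge\xi'|}$, where $|\xi\wedge\xi'|$ is the level of the last common vertex. With the same normalization of the visual metric, $\partial(X^\sim,\E)$ is identified with $K$ up to a bi-Lipschitz map (\cite{LW}, or \eqref{eq-dist} below). Another common parameter only raises both metrics to the same power. So (ii) means $K\simeq\partial T$.

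Since $X^\sim$ is simple, its horizontal components have bounded size. Pieces of level $n$ that meet a set of diameter $\kappa r^n$ belong to one component, so the WSC holds. The parents of the vertices of a component lie in one component. Thus the components form a tree $T_A$, which branches according to $A$. The unions of the pieces in the components of level $n$ have diameter $O(r^n)$ and are more than $\kappa r^n$ apart. Hence $K\simeq\partial T_A$. In particular Lemma \ref{lem-K} applies; let $U$ be an interior set.

The \emph{cone} of a vertex of $T$ is the set of ends through it. If $\partial T$ is regular of dimension $s$, then a non-empty cone of class $j$ and level $n$ has measure $\lambda^{-n}v_j$ with $v_j>0$, and additivity gives $B^\circ v=\lambda v$. Conversely, such a vector $v$ defines a measure that gives mass $\asymp t^s$ to balls of radius $t$, so $\partial T$ is regular. In this case each final class $B_0$ has spectral radius $\lambda$. Any cone whose class lies in $B_0$ is a simple cell with base $r$, and its group is proportional to $G(B_0)$ by Lemma \ref{lem-base}. Every non-empty cone contains such a final cone at bounded depth. All of this applies to $T_A$ as well.

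Suppose that $K\simeq\partial T$. Then $\partial T$ is regular, and every final cone contains a clopen bi-Lipschitz image of $U$. By Corollary \ref{cor-inv}, $K$ is measure-simple with base $r$, and $G(B_0)\sim G(K)$ for each final class. For the tree $T_A$ this proves the first assertion of the theorem, Theorem \ref{th-scope}(a), and
\begin{equation}\label{eq-GA}
G(K)\sim G(A).
\end{equation}
For $T$ it proves (ii)$\Rightarrow$(iii). If (iii) holds, all final cones are equivalent to $U$ by Proposition \ref{prop-cells}. Then $\partial T\simeq U\simeq K$ by Proposition \ref{prop-islands}, which is (ii).

A near-isometry changes Gromov products by a bounded amount, so (i) implies (ii) \cite{LL}. For the converse, choose $\xi_x\in K_x$ for each vertex $x$ of $X^\sim$. For a vertex $x$ of $T$ choose $\xi_x$ in its cone. If that cone is empty, use the nearest ancestor with a non-empty cone, which is at bounded distance. Let $|x|$ denote the level. In both graphs,
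\begin{equation}\label{eq-dist}
d(x,y)=|x|+|y|-2\log_r\max\{r^{|x|},r^{|y|},\dist(\xi_x,\xi_y)\}+O(1).
\end{equation}
For a tree this is clear. For $X^\sim$ it follows by projecting to $T_A$. The projection does not increase distances, and two vertices can be joined by going up to their last common ancestral component and crossing it in boundedly many steps. In both graphs, moreover, the points $\xi_x$ of level $n$ are $O(r^n)$-dense, and a ball of radius $r^n$ contains $\xi_x$ for boundedly many $x$ of level $n$.

Let $f:K\to\partial T$ be bi-Lipschitz. To each $x\in X^\sim$ of level $n$ we assign a vertex $\phi(x)\in T$ of level $n+L$ with $\dist(\xi_{\phi(x)},f(\xi_x))\le r^n$. The number of candidates tends to infinity with $L$, uniformly in $x$. The number of vertices that share a candidate with $x$ is bounded independently of $L$. So for large $L$ a greedy choice makes $\phi$ injective. Construct an injection $\psi:T\to X^\sim$ from $f^{-1}$ in the same way. The Schr\"oder--Bernstein construction gives a bijection that agrees at each vertex with $\phi$ or $\psi^{-1}$ (compare \cite{Wh}). It changes levels by $L$, and the maximum in \eqref{eq-dist} by a bounded factor. Hence it is a near-isometry. \qed

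\section{Lipschitz equivalence of self-similar sets}

\noindent{\bf Proof of Theorem \ref{th-sets}.}
Let $U\subset K$ and $U'\subset K'$ be interior sets. If the conditions hold, then $K\simeq U\simeq U'\simeq K'$ by Propositions \ref{prop-cells} and \ref{prop-islands}. Conversely, let $f:K\to K'$ be bi-Lipschitz. The dimensions agree. Choose $x$ with $f(K_x)\subset U'$. Then $f\circ S_x$ maps $U$ onto a clopen subset of $U'$. The other conditions follow from Corollary \ref{cor-inv} and the remarks after Lemma \ref{lem-K}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th-scope}.}
Part (a) was proved in Section 3.

(b) Take $O$ as in \eqref{eq-max} and an interior set $U\subset O$. We claim that
\begin{equation}\label{eq-N}
g,h\in\cS_{r^m},\quad\mu(g(K)\cap h(K))>0\quad\Longrightarrow\quad g^{-1}h\in\cN .
\end{equation}
The union of the sets $S_x(U)$ with $r_x\le r$ has positive lower density at every point of $K$, so it has full measure. Hence $h(K)$ meets $gS_x(U)$ for some such $x$. Let $t$ be $t_0$ times the ratio of $gS_x$. It is smaller than the ratio of $h$. So $h(K)$ is a union of pieces $hS_y(K)$ with $hS_y\in\cS_t$, and one of them meets $gS_x(O)$. By \eqref{eq-max}, $hS_y=gS_xg_j$ for some $j$. This proves \eqref{eq-N}.

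Let the ratios be integer powers of $\rho$. For large $n$, an $n$-block of $U$ is a union of boundedly many pieces $g(K)$, $g\in\cS_{r^m}$, where $r^m\asymp\rho^n$. Compute its measure by inclusion and exclusion. By \eqref{eq-N}, each nonzero term has the form
\[
\pm\rho^{(n+j)s}\mu\Big(\bigcap_{\phi\in I}\phi(K)\Big),\qquad I\subset\cN,
\]
with $j$ a bounded integer. So there are finitely many weights.

(c) We show that $\cN$ is finite, by the usual argument for representations of zero in an algebraic base. The linear parts of its elements lie in a finite set. Let $\phi=g^{-1}h=S_xS_y^{-1}\in\cN$. Expanding the two expressions gives finite sums
\begin{equation}\label{eq-two}
\phi(0)=\sum_{k\le k_0}\rho^ke_k=\sum_{k\ge-k_0}\rho^ke_k'.
\end{equation}
Here $k_0$ is fixed, and the vectors $e_k,e_k'$ belong to a fixed finite set. Choose a basis of the $\Q(\rho)$-span of that set in which all its vectors have coordinates in $\Z[\rho]$. Let $\tau$ be a coordinate of $\phi(0)$.

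If $\rho$ is transcendental, \eqref{eq-two} shows that $\tau$ is a Laurent polynomial in $\rho$ with bounded exponents and bounded integer coefficients. If $\rho$ is algebraic, consider the places $\nu$ of $\Q(\rho)$. Where $|\rho|_\nu>1$ the first sum bounds $|\tau|_\nu$, and where $|\rho|_\nu<1$ the second does. These places are finite in number, and by hypothesis they include all archimedean ones. At every other place $|\tau|_\nu\le1$. In both cases $\tau$ has finitely many possible values. \qed

\medskip
By \eqref{eq-GA}, the invariant can be read off from an incidence matrix. For a primitive matrix it is the ideal class used in symbolic dynamics \cite{BMT}.

\begin{Exa}\label{ex-overlap}
Let $K$ and $K'$ be generated by the maps $z\mapsto(z+j)/100$, with $j$ running in increasing order through
\begin{align*}
J&=\{0,1,3,23,40,60,140,221,320,340,440\},\\
J'&=\{0,1,20,40,60,61,80,120,141,220,280\},
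\end{align*}
respectively, and let $\kappa=3$. The quotient augmented tree of $K$ and its reduced tree are simple with primitive incidence matrices, but their boundaries are not Lipschitz equivalent. The sets $K$ and $K'$ have the same dimension, but $K\not\simeq K'$.
\end{Exa}

\begin{proof}
Both sets lie in $[0,5]$. Label the piece $100^{-n}(K+m)$ by the integer $m$; its children are $100m+J$. The set $J$ consists of the triple $\{0,1,3\}$ and eight singletons. The children of a triple are a translate of $J+\{0,100,300\}$. This set consists of seventeen singletons and four translates of $\{0,1,3\}$, starting at $0,100,300,320$. Different groups are at least $17$ apart. So the horizontal components are singletons and triples.

In the reduced tree, singletons and first members of triples keep all eleven children. A second or third member loses two children, both singletons congruent to $40$ modulo $100$. It keeps six children of the former kind and three of its own kind. For $K'$ the components are singletons and pairs $\{m,m+1\}$, and one counts them in $J'$ and $J'+\{0,100\}$. The three incidence matrices are
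\[
A=\begin{pmatrix}8&1\\17&4\end{pmatrix},\qquad
B=\begin{pmatrix}9&2\\6&3\end{pmatrix},\qquad
A'=\begin{pmatrix}7&2\\10&5\end{pmatrix}.
\]
All have Perron eigenvalue $\lambda=6+\sqrt{21}$. With $\omega=(1+\sqrt{21})/2$, the eigenvectors are $(1,\sqrt{21}-2)$, $(1,\omega-2)$ and $(1,\omega-1)$. Hence
\[
G(A)=\Z[\sqrt{21},\lambda^{-1}],\qquad G(B)=G(A')=\Z[\omega,\lambda^{-1}].
\]
These rings differ, because $G(A)\subset\Z[\sqrt{21},1/15]$, which does not contain $\omega$. Proportional subrings of $\R$ coincide, since a ring $G$ equals $\{c:cG\subset G\}$. Now apply Theorems \ref{th-tree} and \ref{th-sets}.
\end{proof}

\section{Dust-like sets with arbitrary ratios}

In this section we prove Theorem \ref{th-dust}. Primed symbols refer to $E'$, and the pieces $E_x$, $E'_y$ are called cylinders. For a clopen set $W\subset E$, written as a disjoint union of cylinders $E_x$, let $\langle W\rangle$ be the function $\sum[r_x]$ on $H(P)$. Its value at $\chi$ is the Bernoulli measure of $W$ with weights $\chi(r_i)$, so it does not depend on the decomposition. Define $\langle W'\rangle$ on $H(Q)$ for $W'\subset E'$ in the same way. Note that $H(P)$ contains the character $\gamma\mapsto\gamma^s$.

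\begin{Prop}\label{prop-nec}
If $E\simeq E'$, then \eqref{eq-crit} holds. Moreover, there is a bi-Lipschitz map $g$ of $E$ onto a clopen subset of $E'$ such that
\begin{equation}\label{eq-all}
\langle g(W)\rangle=\langle g(E)\rangle\,\langle W\rangle\qquad\text{for all clopen }W\subset E.
\end{equation}
\end{Prop}

\begin{proof}
Both sets are cells; take $g$ from Lemma \ref{lem-linear}. Let $E'_y$ be the smallest cylinder containing $g(E_x)$. The sets $g(E_x)$ are uniformly isolated, so $g(E_x)=S'_y(V_x)$ with $V_x$ in a finite family of clopen sets. Comparing Hausdorff measures shows that $r'_y/r_x$ takes finitely many values. So the functions $\varphi_x=\langle g(E_x)\rangle/[r_x]$ on $H(Q)$ form a finite family of positive functions. For $\chi\in H(Q)$, summing over the words of length $k$ shows that $(\sum_i\chi(r_i))^k$ stays bounded above and away from zero. Thus $\chi\in H(P)$. By symmetry $H(P)=H(Q)$; call this set $H$.

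On $H$ we have the convex combinations $\varphi_x=\sum_i[r_i]\varphi_{xi}$. Choose $x$ so that the set $\Phi_x=\{\varphi_{xz}:z\text{ a word}\}$ is minimal under inclusion. Fix $\chi$, and let $\varphi_{xz}(\chi)$ be the largest value of a member of $\Phi_x$ at $\chi$. By convexity all members of $\Phi_{xz}=\Phi_x$ take this value. So $\Phi_x$ has one element, and \eqref{eq-all} holds after we replace $g$ by $g\circ S_x$.

Write $g(E)$ as a finite union of cylinders. If $x$ is long enough, then $g(E_x)$ lies in one of them, say $E'_y$. By \eqref{eq-all}, the clopen set $gS_xg^{-1}(E'_y)\subset E'_y$ has function $[r_x][r'_y]$. Therefore $[r_x]\in\cR(Q)$. Since $[r_i]=[r_i]P^k$ on $H$ for all $k$, we get $\cR(P)\subset\cR(Q)$. The reverse inclusion follows by symmetry.
\end{proof}

For the converse we need a normal form. For $f=\sum f_\gamma[\gamma]\in\R[\Gamma]$, and $t>0$ smaller than every element of its support, define the \emph{expansion}
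\[
f^{(t)}=\sum_\gamma f_\gamma\sum_{x\in\Sigma_{t/\gamma}}[\gamma r_x].
\]
It is congruent to $f$ modulo $1-P$ and is supported in $(rt,t]$. No nonzero multiple $(1-P)h$ is supported there. Indeed, its support contains the largest element of the support of $h$, and also $r$ times the smallest. Hence
\begin{equation}\label{eq-normal}
f\equiv f'\pmod{1-P}\quad\Longrightarrow\quad f^{(t)}=f'^{(t)}
\end{equation}
whenever both sides are defined. The same holds for expansions with respect to $Q$.

The next lemma is a version, for the whole family of measures, of the refinability of Bernoulli measures studied in \cite{DMY}. The use of positive polynomials follows Handelman \cite{Ha}.

\begin{Lem}\label{lem-refine}
Let $v_1,\dots,v_q\in\cR(P)$ have sum $1$. For all small $\theta$ there is a partition $\Sigma_\theta=\Lambda_1\cup\dots\cup\Lambda_q$ with $\sum_{x\in\Lambda_b}[r_x]=v_b$ on $H(P)$.
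\end{Lem}

\begin{proof}
Write $f\succeq0$ if $f$ is congruent modulo $1-P$ to an element with nonnegative coefficients. This is preserved by sums and products. By \eqref{eq-normal}, it means that $f^{(t)}$ has nonnegative coefficients for small $t$. Represent $v_b$ by a polynomial $z_b$ in the $[r_i]$ with nonnegative integer coefficients. Then $u=1-\sum z_b$ vanishes on $H(P)$. We claim that
\begin{equation}\label{eq-small}
\tfrac12\pm u\succeq0 .
\end{equation}

Lift $u$ to a polynomial $\tilde u\in\R[\xi_1,\dots,\xi_N]$, and let $p_1,\dots,p_k$ generate the kernel of $\xi_i\mapsto[r_i]$. Let $\xi$ be a common zero of the $p_j$ in the simplex $\{\xi_i\ge0,\ \sum\xi_i=1\}$. It respects all multiplicative relations among the $r_i$. So some character $\chi$ has $\chi(r_i)=\xi_i$ whenever $\xi_i>0$. Also, no non-empty product of ratios with $\xi_i=0$ lies in the group generated by the other ratios. By linear separation, some character $\psi$ has $\psi(r_i)=1$ if $\xi_i>0$ and $\psi(r_i)<1$ otherwise. Then $\chi\psi^n(r_i)\to\xi_i$ for all $i$. Multiplying by $\gamma\mapsto\gamma^{\varepsilon_n}$, with suitable $\varepsilon_n\to0$, puts these characters in $H(P)$. Hence $\tilde u(\xi)=0$.

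By compactness, $\frac12\pm\tilde u+C\sum p_j^2$ is positive on the simplex for large $C$. P\'olya's theorem \cite[\S2.24]{HLP} says that a form which is positive on the simplex has nonnegative coefficients after multiplication by a high power of $\sum\xi_i$. Homogenize by means of $\sum\xi_i$, apply the theorem, and substitute $\xi_i=[r_i]$. This gives \eqref{eq-small}.

In particular $2\sum z_b-1\succeq0$. So for a small $t$ we can write $1^{(t)}=\sum e_b$, where $e_b$ has integer coefficients and $0\le e_b\le2z_b^{(t)}$ coefficientwise. Put
\[
w_b=z_b+ue_b=(z_b-\tfrac12e_b)+(\tfrac12+u)e_b\succeq0 .
\]
Then $w_b$ has integer coefficients, $w_b=v_b$ on $H(P)$, and $\sum w_b\equiv1$. For small $\theta$, the expansions $w_b^{(\theta)}$ have nonnegative integer coefficients and sum to $1^{(\theta)}=\sum_{x\in\Sigma_\theta}[r_x]$. They define the partition.
\end{proof}

\begin{Prop}\label{prop-suff}
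If \eqref{eq-crit} holds and $1-Q$ is irreducible in $\Q[\Gamma']$, then $E\simeq E'$.
\end{Prop}

\begin{proof}
Put $H=H(P)=H(Q)$. In this proof all expansions are with respect to $Q$. The restrictions to $\Gamma'$ of the characters in $H$ form a smooth real hypersurface, whereas the common zeros of two coprime Laurent polynomials have codimension at least two. By irreducibility, an element of $\Z[\Gamma']$ that vanishes on $H$ is therefore a multiple of $1-Q$.

The group $\Gamma/\Gamma'$ is finite. Otherwise some character $\psi\ne1$ is trivial on $\Gamma'$. For $\chi\in H$ we then have $\sum\chi(r_i)\psi(r_i)^\tau=1$ for all real $\tau$, which forces $\psi=1$. It follows that each coset of $\Gamma'$ contains a product of the $r_i$. By \eqref{eq-crit}, this product agrees on $H$ with an element of $\N[\Gamma']$. Multiplying by elements of $\Gamma'$, we obtain for each $\gamma\in\Gamma$ an element $f_\gamma\in\N[\Gamma']$ that equals $[\gamma]$ on $H$, such that $[\gamma]^{-1}f_\gamma$ takes finitely many values. Fix $C>1$ so that every $f_\gamma$ is supported in $(\gamma/C,\infty)$.

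If $[r'_y]=\sum_k[\gamma_k]$ on $H$, then $[r_y']\equiv\sum_kf_{\gamma_k}$ modulo $1-Q$. So \eqref{eq-normal} gives:
\begin{itemize}
\item[($**$)] if $[r'_y]=\sum_k[\gamma_k]$ on $H$ and $t\le\min_k\gamma_k/C$, then the subcylinders of $E'_y$ with words in $\Sigma'_t$ can be divided into groups whose ratios are listed by the $f_{\gamma_k}^{(t)}$.
\end{itemize}

Say that a family $\{E'_{y_b}\}$ of disjoint cylinders is \emph{attached} to a word $x$ if its ratios are listed by $f_{r_x}^{(t)}$ for some $t\in[rr_x/C,\,r_x/C]$. The list of quotients $\gamma_b=r'_{y_b}/r_x$ then has finitely many possible values, and $\sum[\gamma_b]=1$ on $H$. By ($**$) with $y$ empty, each $[\gamma_b]$ belongs to $\cR(Q)=\cR(P)$. Choose one $\theta<1$ for which Lemma \ref{lem-refine} applies to all these lists.

By ($**$), the partition of $E'$ given by $\Sigma'_{1/C}$ is attached to the empty word. Suppose that $\{E'_{y_b}\}$ is attached to $x$. Lemma \ref{lem-refine} gives a partition $\{\Lambda_b\}$ of $\Sigma_\theta$ with
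\[
[r'_{y_b}]=\sum_{z\in\Lambda_b}[r_{xz}]\qquad\text{on }H.
\]
Apply ($**$) with $t=r\theta r_x/C$. Since $r\theta<r_z\le\theta$, this divides $E'_{y_b}$ into families attached to the words $xz$, $z\in\Lambda_b$.

Iterate, and match each $E_x$ with the union of its family. The family of $xz$ lies in a single cylinder of ratio $\asymp r_x\asymp r_{xz}$. The families of different words $xz$ consist of disjoint cylinders of ratio $\asymp r_x$, so their distance is at least a constant times $r_x$. The matching principle gives $E\simeq E'$.
\end{proof}

Rao, Ruan and Wang \cite[Section 3]{RRWs} conjectured the following. If the $r'_j$ are multiplicatively independent, then $E\simeq E'$ only when the $r_i$ are the ratios of a partition of $E'$ into cylinders. In the next two examples $\alpha,\beta$ are small and multiplicatively independent, and $u=[\alpha]$, $w=[\beta]$.

\begin{Exa}\label{ex-RRW}
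Dust-like sets $E'$ with ratios $(\alpha,\beta)$ and $E$ with ratios
\[
(\beta,\ \alpha^4,\ \alpha^2\beta,\ \alpha^2\beta,\ \alpha^2\beta,\ \alpha\beta^3)
\]
are Lipschitz equivalent. Hence the conjecture is false.
\end{Exa}

\begin{proof}
Here $Q=u+w$, $P=w+u(u^3+3uw+w^3)$, and
\[
1-P=(1-Q)\big(1+u(1+u+w+u^2-uw+w^2)\big).
\]
The second factor is positive for $u,w>0$, so $H(P)=H(Q)$. On this curve $u=u^4+3u^2w+uw^3$, so $\cR(P)=\cR(Q)$. Thus $E\simeq E'$. But only two cylinders of $E'$ of ratio $\alpha^2\beta$ are disjoint from the cylinder of ratio $\beta$.
\end{proof}

The last example completes the proof of Theorem \ref{th-dust}.

\begin{Exa}\label{ex-red}
The dust-like sets with
\begin{align*}
P&=u^4+w(1+4u+u^2+2u^3)+w^2(2+u+u^2),\\
Q&=u^4+w(2+3u+2u^2+u^3)
\end{align*}
satisfy \eqref{eq-crit}, but they are not Lipschitz equivalent.
\end{Exa}

\begin{proof}
Let $f=(1-u)(1+u^2)-w(2+u+u^2)$. Then $1-P=(1+u+w)f$ and $1-Q=(1+u)f$, so $H(P)=H(Q)$. The two lists of ratios generate the same semigroup, so $\cR(P)=\cR(Q)$.

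On the curve, $w=(1-u)(1+u^2)/(2+u+u^2)$. Thus every $\langle W\rangle$ extends to a rational function of $u$, and $w$ has simple zeros at $u=1$ and at $u=\mathrm i=\sqrt{-1}$. In both systems let $0$ be the letter of ratio $\alpha^4$. The \emph{degree} of a point is the total exponent of $\beta$ along its address. A point of finite degree $k$ has address $x0^\infty$, where $x$ has ratio $\alpha^j\beta^k$; call $\mathrm i^{\,j}$ its \emph{colour}.

The order of $\langle W\rangle$ at $u=1$ is the least degree of a point of $W$. If $W$ is a small clopen neighbourhood of a point of degree $k$, then all its other points have larger degree, and the value of $\langle W\rangle/w^k$ at $u=\mathrm i$ is the colour of the point. Suppose that $E\simeq E'$. It follows that the map $g$ in \eqref{eq-all} adds a constant to degrees and multiplies colours by a constant. In particular $g(0^\infty)=y0^\infty$ for some word $y$.

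The set $E\setminus E_{0^n}$ contains exactly $n$ points of degree $1$ and colour $1$, because the coefficient of $w$ in $P$ is $1$. Let $e$ be either of the two letters of ratio $\beta$ for $E'$. Since $g$ is Lipschitz with open image, there is $C$ such that $y0^je0^\infty\in g(E\setminus E_{0^n})$ for $C\le j\le n-C$. The preimages of these points have degree $1$ and colour $1$. So $2(n-2C)\le n$ for all $n$, a contradiction.
\end{proof}

\section{Concluding remarks and open questions}

The exact overlaps in Example \ref{ex-overlap} are essential. Suppose that $X$ itself is simple, so that the OSC holds \cite{LW}, and that $A$ is irreducible. Normalize $\mu(K)=1$. Then $G(A)$ lies in the ring $\Z[r_1^s,\dots,r_N^s]$, contains $1$, and is invariant under each $r_i^s$ because $G(K)$ is. So it equals this ring, which is also the group of a dust-like set with the same ratios. By Theorems \ref{th-sets} and \ref{th-tree}, $(X,\E)$ is near-isometric to $(X,\E_v)$.

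We have not been able to derive measure-simplicity from the WSC and commensurability alone. On the line, Theorem \ref{th-scope} leaves open only the case in which the base has a Galois conjugate on the unit circle.

\textbf{Question 1.} Is every totally disconnected self-similar set with the WSC and commensurable ratios measure-simple?

For two dust-like sets, Theorems \ref{th-sets} and \ref{th-dust} give a criterion unless both systems are non-commensurable and both polynomials are reducible. Example \ref{ex-red} shows that a further invariant is then needed.

\textbf{Question 2.} Which conditions must be added to \eqref{eq-crit} in this remaining case?

\end{document}
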